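\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{TheoremA}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\da}{\downarrow}
\newcommand{\toup}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\typ}{\Omega_{\rm typ}}

\title[A short proof of homogenization in amorphous media]
{A short proof of stochastic homogenization in amorphous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

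\begin{document}

\begin{abstract}
We give a short proof of Faggionato's almost sure homogenization theorem for
random walks with symmetric, long-range jump rates on marked point processes.
For smooth data the result follows from the maximum principle and one energy
estimate, and for general data it follows by duality. Neither two-scale
convergence nor any compactness argument is used, and the effective matrix may
be degenerate. We also deduce the convergence of the Markov semigroups.

\smallskip
\noindent{\em Keywords}: marked point process, Palm distribution, random walk,
stochastic homogenization, approximate corrector, maximum principle.

\smallskip
\noindent{\em AMS 2020 Subject Classification}: 60K37, 35B27, 60G55.
\end{abstract}

\maketitle

\section{Introduction}

Let a particle jump between the points of a stationary ergodic marked point
process in $\bbR^d$, with symmetric rates and with no bound on the length of a
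jump. The guiding example is Mott variable range hopping, in which the points
are impurities of a solid, the marks are energies, and the rates decay
exponentially with the distance. Faggionato \cite[Theorem~1]{F1} proved that
such media homogenize. If $\bbL^\e_\om$ is the diffusively rescaled generator in
the environment $\om$, then solutions of $\lambda u_\e-\bbL^\e_\om u_\e=f_\e$
converge to solutions of $\lambda u-\nabla\cdot D\nabla u=f$, and so do their
flows and energies. One set of environments of full measure serves for all
$\lambda>0$ and all convergent data. No ellipticity is assumed, and the matrix
$D$ may be degenerate. Our purpose is to give a short proof of this theorem
(Theorem~\ref{thm1} below).

The proof in \cite{F1}, like that of its extension to reversible walks in
\cite{F2}, adapts the two-scale method of Zhikov and Piatnitski \cite{ZP}. It
requires two-scale compactness for functions and for gradients, and two
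structure theorems for the limits. Long jumps produce coefficients that lie in
$L^1$ but need not lie in $L^2$, and two cut-off procedures are developed to
handle them. It is remarked in \cite{F1} that this difficulty is absent from the
work of Flegel, Heida and Slowik \cite{FHS} on random conductances, whose
stronger hypotheses give uniformly bounded solutions.

Our starting point is that bounded solutions suffice in general. Since the
resolvent is symmetric, it is enough to treat
$f_\e=f=\lambda\varphi-\nabla\cdot D\nabla\varphi$ with
$\varphi\in C_c^\infty(\bbR^d)$, and then the maximum principle bounds $u_\e$
uniformly. We compare $u_\e$ with $\varphi$, modified by a bounded approximate
corrector. The modified function solves the equation up to two errors, one
small in the dual energy norm and the other small in $L^1$
(Proposition~\ref{prop:key}). Both are harmless when tested against a bounded
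function of finite energy, so one energy estimate gives $u_\e\to\varphi$.
There is no unknown limit whose regularity or independence of the environment
must be established. This removes the compactness and structure theorems, the
cut-off procedures and the countable dense families of test functions. It also
explains why a degenerate $D$ needs no separate treatment.

The tools are classical. Corrected test functions go back to Kurtz \cite{Ku}
and to Murat and Tartar \cite{MT}, and correctors in random media to Kozlov
\cite{Ko} and to Papanicolaou and Varadhan \cite{PV}; see also \cite{JKO}.
Closest to ours in strategy is the work of Piatnitski and Zhizhina \cite{PZ} on
uniformly elliptic convolution operators. They use the same class of data,
construct an exact corrector, prove that it is sublinear, and add two further
terms to the expansion. Here no sublinearity estimate is needed.
Lemma~\ref{lem:theta} is an $L^1$ version of the density of divergences used in
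\cite{F1,ZP}. The passage from weak convergence of solutions to the remaining
assertions of Theorem~\ref{thm1} also follows these two papers. What we add is
the combination of bounded approximate correctors with an $L^1$--$L^\infty$
estimate of the error.

For completeness we also derive the convergence of semigroups
\cite[Theorem~2]{F1}. This is the homogenization result on which the
application to exclusion processes in \cite{F1} rests; we do not revisit that
application. Our hypotheses are weaker than those of \cite{F1}, but this gain
is not new: the weaker moment condition appears in \cite{F2}, and the extra
hypothesis of \cite[Theorem~2]{F1} was removed in \cite{F3}. Apart from textbook
analysis, the proof of Theorem~\ref{thm1} quotes only Campbell's formula and the
spatial ergodic theorem.

\section{Notation and setting}

Let $S$ be a Polish space of marks. An environment is a set
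$\om=\{(x_k,s_k)\}\subset\bbR^d\times S$ whose positions $x_k$ are distinct and
form a locally finite set $\hat\om$. The space $\Omega$ of environments carries
its usual Borel $\sigma$-algebra and the translations
$\tau_x\om=\{(x_k-x,s_k)\}$. We are given a probability measure $\cP$ on
$\Omega$, with expectation $\bbE$, and jump rates $c_{x,y}(\om)\in[0,\infty)$
that are Borel in $(x,y,\om)$.

If $\cP$ is stationary with intensity
$m:=\bbE[\#(\hat\om\cap[0,1)^d)]\in(0,\infty)$, its Palm distribution $\cP_0$
is the probability measure on $\Omega_0:=\{\om:0\in\hat\om\}$ whose expectation
$\bbE_0$ satisfies Campbell's formula
\begin{equation}\label{campbell}
\bbE\Big[\sum_{x\in\hat\om\cap U}h(\tau_x\om)\Big]=m\,|U|\,\bbE_0[h]
\end{equation}
for all bounded Borel $U\subset\bbR^d$ and all Borel $h\ge0$; see \cite{DV}.

\medskip
\noindent{\bf Assumptions.} Throughout the paper:
\begin{itemize}
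\item[(H1)] $\cP$ is stationary and ergodic under translations, and
$0<m<\infty$;
\item[(H2)] $c_{x,y}(\om)=c_{y,x}(\om)=c_{x-a,y-a}(\tau_a\om)$ for
$x,y\in\hat\om$ and $a\in\bbR^d$;
\item[(H3)] $\bbE_0\big[\sum_{z\in\hat\om}c_{0,z}(\om)(1+|z|^2)\big]<\infty$;
\item[(H4)] $\cP$--a.s., the graph on $\hat\om$ whose edges are the pairs with
$c_{x,y}(\om)>0$ is connected.
\end{itemize}
These follow from Assumptions (A1)--(A7) of \cite{F1}. Indeed (H1) is
(A1)--(A2), (H2) is (A4), (H3) is weaker than (A5), and (H4) is (A7).

\smallskip
Repeated indices $i,j$ in a product are summed from $1$ to $d$.

\section{Main results}

\subsection{The effective equation}
For $g:\Omega_0\to\bbR$ and $z\in\hat\om$ write
$\nabla g(\om,z):=g(\tau_z\om)-g(\om)$. The effective matrix is the symmetric
matrix $D$ with
\begin{equation}\label{defD}
\xi\cdot D\xi=\inf_g\frac12\,\bbE_0\Big[\sum_{z\in\hat\om}c_{0,z}(\om)
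\big(\xi\cdot z-\nabla g(\om,z)\big)^2\Big],\qquad\xi\in\bbR^d,
\end{equation}
where $g$ ranges over the bounded Borel functions. Put
$\bbL:=D_{ij}\partial_i\partial_j$. Let $\nabla_*u$ be the orthogonal projection
of the distributional gradient of $u$ onto $(\ker D)^\perp$, and set
\[
H^1_*:=\{u\in L^2(m\,dx):\nabla_*u\in L^2(m\,dx)^d\},\qquad
\cE(u,v):=\int\nabla_*u\cdot D\nabla_*v\;m\,dx .
\]
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm
of $L^2(m\,dx)$. For $\lambda>0$ and $f\in L^2(m\,dx)$, the weak solution of
$\lambda u-\bbL u=f$ is the function $u\in H^1_*$ such that
\begin{equation}\label{macro}
\cE(u,v)+\lambda\la u,v\ra=\la f,v\ra\qquad\forall v\in H^1_* .
\end{equation}

\subsection{The microscopic equation}
For $\om\in\Omega$ and $\e>0$ define
\[
\mu^\e:=\e^d\sum_{x\in\hat\om}\delta_{\e x},\qquad
\nu^\e:=\e^d\sum_{x,y\in\hat\om}c_{x,y}(\om)\,\delta_{(\e x,\,y-x)} .
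\]
The dependence on $\om$ is left implicit. We write $\la\cdot,\cdot\ra_\e$ and
$\|\cdot\|_\e$ for the scalar product and the norm of $L^2(\mu^\e)$. For
functions on $\e\hat\om$ set
\[
\nabla_\e v(x,z):=\frac{v(x+\e z)-v(x)}{\e},\qquad
\cE_\e(u,v):=\frac12\int\nabla_\e u\,\nabla_\e v\,d\nu^\e ,
\]
and let $H^1_\e:=\{v\in L^2(\mu^\e):\cE_\e(v,v)<\infty\}$. For
$f_\e\in L^2(\mu^\e)$, the weak solution of $\lambda u_\e-\bbL^\e_\om u_\e=f_\e$
is the function $u_\e\in H^1_\e$ such that
\begin{equation}\label{micro}
\cE_\e(u_\e,v)+\lambda\la u_\e,v\ra_\e=\la f_\e,v\ra_\e
\qquad\forall v\in H^1_\e .
\end{equation}
The operators $\nabla_*$ and $\nabla_\e$ are closed, so $H^1_*$ and $H^1_\e$ are
Hilbert spaces. By the Lax--Milgram theorem, \eqref{macro} and \eqref{micro}
have unique solutions.

\subsection{Convergence}
We use the notions of convergence of \cite{F1}. All limits in $\e$ are taken as
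$\e\da0$.

\begin{Definition}
Let $v_\e\in L^2(\mu^\e)$ satisfy $\limsup\|v_\e\|_\e<\infty$, and let
$v\in L^2(m\,dx)$. We write
\begin{itemize}
\item $v_\e\toup v$ if $\la v_\e,\varphi\ra_\e\to\la v,\varphi\ra$ for all
$\varphi\in C_c(\bbR^d)$;
\item $v_\e\to v$ if $\la v_\e,g_\e\ra_\e\to\la v,g\ra$ whenever $g_\e\toup g$.
\end{itemize}
When moreover $\limsup\cE_\e(v_\e,v_\e)<\infty$ and $v\in H^1_*$, we write
\begin{itemize}
\item $\nabla_\e v_\e\toup\nabla_*v$ if
$\cE_\e(v_\e,\varphi)\to\cE(v,\varphi)$ for all $\varphi\in C^1_c(\bbR^d)$;
\item $\nabla_\e v_\e\to\nabla_*v$ if $\cE_\e(v_\e,g_\e)\to\cE(v,g)$ whenever
$g_\e\in H^1_\e$, $g\in H^1_*$ and $g_\e\toup g$.
\end{itemize}
\end{Definition}

\begin{TheoremA}\label{thm1}
Assume (H1)--(H4). There is a translation invariant Borel set
$\typ\subset\Omega$ with $\cP(\typ)=1$ such that, for all $\om\in\typ$,
$\lambda>0$, $f_\e\in L^2(\mu^\e)$ and $f\in L^2(m\,dx)$, the solutions $u_\e$
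of \eqref{micro} and $u$ of \eqref{macro} have the following properties.
\begin{itemize}
\item[(i)] {\bf Solutions.} If $f_\e\toup f$ then $u_\e\toup u$. If $f_\e\to f$
then $u_\e\to u$.
\item[(ii)] {\bf Flows.} If $f_\e\toup f$ then $\nabla_\e u_\e\toup\nabla_*u$.
If $f_\e\to f$ then $\nabla_\e u_\e\to\nabla_*u$.
\item[(iii)] {\bf Energies.} If $f_\e\to f$ then
$\cE_\e(u_\e,u_\e)\to\cE(u,u)$.
\end{itemize}
\end{TheoremA}

Let $P^\e_t$ be the semigroup of the walk on $\e\hat\om$ that jumps from $\e x$
to $\e y$ at rate $\e^{-2}c_{x,y}(\om)$. We kill the walk at its explosion time,
so that explosion need not be ruled out. Let $P_t=e^{t\bbL}$ be the semigroup of
the Brownian motion with covariance matrix $2D$.

\begin{TheoremA}\label{thm2}
Assume (H1)--(H4). For all $\om\in\typ$, $t>0$ and $f\in C_c(\bbR^d)$ we have
$P^\e_tf\to P_tf$ and
\begin{equation}\label{Lp}
\lim_{\e\da0}\int|P^\e_tf-P_tf|^p\,d\mu^\e=0,\qquad p=1,2 .
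\end{equation}
\end{TheoremA}

\section{Preliminary facts on the Palm distribution}

By \eqref{campbell}, if $A\subset\Omega_0$ is Borel, then
\begin{equation}\label{null}
\cP_0(A)=1\quad\Longleftrightarrow\quad
\cP(\tau_x\om\in A\text{ for all }x\in\hat\om)=1 .
\end{equation}
The event on the right is Borel and translation invariant.

For a function $h$ on $\Omega_0$ put $h^\e(x):=h(\tau_{x/\e}\om)$,
$x\in\e\hat\om$. We use the ergodic theorem in the following standard form.

\begin{Proposition}\label{prop:erg}
Let $h:\Omega_0\to[0,\infty]$ be Borel with $\bbE_0[h]<\infty$. Let $\cA[h]$ be
the set of $\om$ for which the measures $h^\e\mu^\e$ are locally finite and
converge vaguely to $\bbE_0[h]\,m\,dx$. Then $\cA[h]$ is Borel and translation
invariant, and $\cP(\cA[h])=1$.
\end{Proposition}

\begin{proof}
The random measure $M:=\sum_{x\in\hat\om}h(\tau_x\om)\delta_x$ is stationary and
ergodic, with intensity $m\bbE_0[h]$. The spatial ergodic theorem
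\cite[Section~12.2]{DV} states that $M(U_k)/|U_k|\to m\bbE_0[h]$ a.s.\ for every
increasing sequence of bounded convex Borel sets $U_k$ whose inradii diverge.
Take $U_k=kQ$, where $Q$ is a product of intervals of the form $(0,q]$ or
$(-q,0]$ with $q>0$ rational. By monotonicity in $k$ and inclusion--exclusion,
these countably many limits give $\e^dM(Q/\e)\to m\bbE_0[h]|Q|$ for all boxes
$Q=\prod_l(p_l,q_l]$ with rational corners. Hence they characterize $\cA[h]$.
Finally, replacing $\om$ by $\tau_a\om$ translates $h^\e\mu^\e$ by $-\e a$,
which does not affect a vague limit.
\end{proof}

A \emph{form} is a real Borel function $F(\om,z)$ of $\om\in\Omega_0$ and
$z\in\hat\om$. Set
\[
\tilde F(\om,z):=F(\tau_z\om,-z),\qquad
\widehat F(\om):=\sum_{z\in\hat\om}c_{0,z}(\om)F(\om,z).
\]
For $F\ge0$ the sum may be infinite. For signed $F$ we put $\widehat F=0$ where
it does not converge absolutely. We call $F$ \emph{even} if $\tilde F=F$ and
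\emph{odd} if $\tilde F=-F$. The coordinates $z_i$ and the gradients $\nabla g$
are odd. Let $\nu$ be the measure given by $\nu(F):=\bbE_0[\widehat F]$ for
$F\ge0$. By (H3), $\nu$ is finite and $z_i\in L^2(\nu)$.

\begin{Lemma}\label{lem:flip}
We have $\nu(\tilde F)=\nu(F)$ for every form $F\ge0$. If $F\in L^1(\nu)$ is odd
and $g$ is bounded and Borel, then
\begin{equation}\label{parts0}
\nu(F\,\nabla g)=-2\,\bbE_0[g\widehat F].
\end{equation}
\end{Lemma}

\begin{proof}
This is the usual mass transport argument. For $k,l\in\bbZ^d$ let
$Q_k:=k+[0,1)^d$ and
\[
T(k,l):=\bbE\Big[\sum_{x\in\hat\om\cap Q_k}\ \sum_{y\in\hat\om\cap Q_l}
c_{x,y}(\om)F(\tau_x\om,y-x)\Big].
\]
Stationarity gives $T(0,k)=T(-k,0)$. Since
$F(\tau_x\om,y-x)=\tilde F(\tau_y\om,x-y)$, summing over $k$ and using (H2) and
\eqref{campbell} yields $m\nu(F)=m\nu(\tilde F)$. If $F$ is odd and integrable,
it follows that $F(\om,z)g(\tau_z\om)$ and $-F(\om,z)g(\om)$ have the same
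$\nu$-integral, which proves \eqref{parts0}.
\end{proof}

\section{The matrix $D$ and the approximate correctors}

\begin{Lemma}\label{lem:chi}
There are odd forms $b_1,\dots,b_d\in L^2(\nu)$ and bounded Borel functions
$\chi_{n,i}$ on $\Omega_0$ such that
\begin{itemize}
\item[(i)] $z_i+\nabla\chi_{n,i}\to b_i$ in $L^2(\nu)$ as $n\to\infty$;
\item[(ii)] $\widehat{b_i}=0$ $\cP_0$--a.s.;
\item[(iii)] $a_{ij}:=\frac12\widehat{b_iz_j}$ belongs to $L^1(\cP_0)$, and
$\bbE_0[a_{ij}]=D_{ij}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $V$ be the closure in $L^2(\nu)$ of the gradients of bounded Borel
functions, and let $b_i$ be the orthogonal projection of $z_i$ onto $V^\perp$.
Then $b_i-z_i\in V$, which gives (i). By Lemma~\ref{lem:flip}, the map
$F\mapsto\tilde F$ is an isometry of $L^2(\nu)$, so (i) implies
$\tilde b_i=-b_i$ $\nu$--a.e. Replacing $b_i$ by $(b_i-\tilde b_i)/2$ makes it
odd everywhere. By \eqref{parts0}, $\bbE_0[g\,\widehat{b_i}]=0$ for all bounded
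$g$, which gives (ii). Finally, \eqref{defD} reads
$\xi\cdot D\xi=\frac12\operatorname{dist}(\xi_iz_i,V)^2
=\frac12\nu\big((\xi_ib_i)^2\big)$. Hence
$D_{ij}=\frac12\nu(b_ib_j)=\frac12\nu(b_iz_j)$, which is (iii).
\end{proof}

\begin{Lemma}\label{lem:theta}
There are bounded Borel functions $\theta_{n,ij}$ on $\Omega_0$ such that
\[
s_n:=\sum_{i,j}\big|a_{ij}-D_{ij}-\widehat{\nabla\theta_{n,ij}}\big|
\]
tends to $0$ in $L^1(\cP_0)$ as $n\to\infty$.
\end{Lemma}

\begin{proof}
The functions $\widehat{\nabla\theta}$, with $\theta$ bounded and Borel, form a
subspace of $L^1(\cP_0)$, and $a_{ij}-D_{ij}$ has mean zero. By the Hahn--Banach
theorem it suffices to show that a bounded Borel function $\zeta$ annihilating
this subspace is $\cP_0$--a.s.\ constant. Taking $\theta=\zeta$ and using
\eqref{parts0}, we get
$\nu\big((\nabla\zeta)^2\big)=-2\bbE_0[\zeta\,\widehat{\nabla\zeta}]=0$. By
\eqref{null}, for $\cP$--a.a.\ $\om$ we then have
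$\zeta(\tau_x\om)=\zeta(\tau_y\om)$ whenever $x,y\in\hat\om$ and
$c_{x,y}(\om)>0$. By (H4), $x\mapsto\zeta(\tau_x\om)$ is constant on $\hat\om$.
Proposition~\ref{prop:erg}, applied to $1$ and $\zeta^\pm$, shows that this
constant is a.s.\ $\bbE_0[\zeta]$. We conclude by \eqref{null}.
\end{proof}

\section{Typical environments}

Fix $b=(b_i)$, $\chi_n=(\chi_{n,i})$ and $\theta_{n,ij}$ as above, and consider
the even forms
\[
w:=1+|z|+|b|,\qquad r_n:=|z+\nabla\chi_n-b|+|z|\min\{1,|z|/n\}.
\]
They belong to $L^2(\nu)$. By Lemma~\ref{lem:chi}(i) and dominated convergence,
$\nu(r_n^2)\to0$.

\begin{Definition}
The set $\typ$ consists of the environments
\[
\om\in\cA[1]\cap\cA\big[\widehat{w^2}\big]\cap
\bigcap_{n\ge1}\Big(\cA\big[\widehat{r_n^2}\big]\cap\cA[s_n]\Big)
\]
such that $\widehat{b_i}(\tau_x\om)=0$ for all $x\in\hat\om$ and all $i$.
\end{Definition}

By Proposition~\ref{prop:erg}, Lemma~\ref{lem:chi}(ii) and \eqref{null}, this
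set is Borel, translation invariant and of full measure. From now on
$\om\in\typ$ is fixed, and the argument is deterministic.

\section{Corrected test functions}

For a form $F$ put $F^\e(x,z):=F(\tau_{x/\e}\om,z)$. In an integral against
$\nu^\e(dx,dz)$, a function of one variable is evaluated at $x$ unless otherwise
indicated. By (H2),
\begin{equation}\label{contract}
\int v\,F^\e\,d\nu^\e=\int v\,(\widehat F)^\e\,d\mu^\e
\end{equation}
when $v,F\ge0$ or the left side converges absolutely. Also by (H2), $\nu^\e$ is
invariant under the reversal $(x,z)\mapsto(x+\e z,-z)$, which turns $F^\e$ into
$(\tilde F)^\e$. Given a ball $B\subset\bbR^d$, let
\[
\Gamma:=\{(x,z):x\in B\text{ or }x+\e z\in B\}
\]
be the set of jumps with an endpoint in $B$. For $F=w$ and $F=r_n$, reversal and
the definition of $\typ$ give
\begin{equation}\label{local}
\int_\Gamma(F^\e)^2\,d\nu^\e\le2\int_B\big(\widehat{F^2}\big)^\e\,d\mu^\e
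\ \xrightarrow[\e\da0]{}\ 2m|B|\,\nu(F^2),
\end{equation}
and these integrals are finite for every $\e$. In particular
$\nu^\e(\Gamma)<\infty$, so finitely supported functions belong to $H^1_\e$.

\begin{Lemma}\label{lem:parts}
Let $F$ be an odd form with $F/w$ bounded. If $v:\e\hat\om\to\bbR$ is bounded
and $\psi\in C_c(\bbR^d)$, then
\[
\int\big(\psi\,\nabla_\e v+v\,\nabla_\e\psi\big)F^\e\,d\nu^\e
=-\frac2\e\int v\,\psi\,(\widehat F)^\e\,d\mu^\e .
\]
\end{Lemma}

\begin{proof}
With $y=x+\e z$ we have
\[
\e\big(\psi\,\nabla_\e v+v\,\nabla_\e\psi\big)(x,z)
=\big[\psi(x)v(y)+v(x)\psi(y)\big]-2v(x)\psi(x).
\]
Choose $B\supset\operatorname{supp}\psi$. Each term on the right is bounded and
vanishes off $\Gamma$, so it is integrable against $|F^\e|\,d\nu^\e$ by
\eqref{local}. Reversal preserves the square bracket and changes the sign of
$F^\e$, so the bracket contributes zero. Apply \eqref{contract} to the last
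term.
\end{proof}

The next estimate is the heart of the proof.

\begin{Proposition}\label{prop:key}
Let $\varphi\in C_c^\infty(\bbR^d)$ and
$\varphi_{\e,n}:=\varphi+\e\,\chi_{n,i}^\e\,\partial_i\varphi$. There are
numbers $\delta_{\e,n}\ge0$, defined for $\e\le1/n$, such that
$\lim_{n\to\infty}\limsup_{\e\da0}\delta_{\e,n}=0$ and
\[
\big|\cE_\e(v,\varphi_{\e,n})+\la v,\bbL\varphi\ra_\e\big|
\le\delta_{\e,n}\big(\|v\|_\infty+\cE_\e(v,v)^{1/2}\big)
\]
for every bounded $v\in H^1_\e$.
\end{Proposition}

\begin{proof}
By homogeneity we may assume $\|v\|_\infty+\cE_\e(v,v)^{1/2}\le1$. Choose
$B\supset\operatorname{supp}\varphi$ and put
\[
W:=\|\one_\Gamma\,w^\e\|_{L^2(\nu^\e)},\qquad
\rho:=\|\one_\Gamma\,r_n^\e\|_{L^2(\nu^\e)},\qquad
\sigma:=\int_Bs_n^\e\,d\mu^\e .
\]
Recall that $\nu(r_n^2)\to0$ and $\bbE_0[s_n]\to0$. By \eqref{local} and since
$\om\in\cA[s_n]$,
\begin{equation}\label{small}
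\limsup_{\e\da0}W<\infty,\qquad
\lim_{n\to\infty}\limsup_{\e\da0}\,(\rho+\sigma)=0 .
\end{equation}
Below, $C$ depends only on $\varphi$ and $d$, while $C_n$ may also depend on the
sup norms of $\chi_n$ and $\theta_{n,ij}$. If $\psi$ is $\varphi$ or one of its
first or second derivatives, Taylor's formula and $\e\le1/n$ give
\begin{equation}\label{taylor}
\begin{split}
|\nabla_\e\psi|&\le C|z|\one_\Gamma\le Cw^\e\one_\Gamma,\\
|\nabla_\e\psi-z_j\partial_j\psi|&\le C|z|\min\{1,\e|z|\}\one_\Gamma
\le Cr_n^\e\one_\Gamma .
\end{split}
\end{equation}
We justify the following four steps and bound the error in each:
\begin{align}
\cE_\e(v,\varphi_{\e,n})
&\approx\frac12\int\nabla_\e v\;\partial_i\varphi\;b_i^\e\,d\nu^\e\label{s1}\\
&=-\frac12\int v\;\nabla_\e(\partial_i\varphi)\;b_i^\e\,d\nu^\e\label{s2}\\
&\approx-\int v\;\partial_i\partial_j\varphi\;a_{ij}^\e\,d\mu^\e\label{s3}\\
&\approx-\la v,\bbL\varphi\ra_\e .\label{s4}
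\end{align}

\noindent\emph{Step \eqref{s1}.} The discrete product rule gives
\begin{align*}
\nabla_\e\varphi_{\e,n}-\partial_i\varphi\,b_i^\e
={}&(\nabla_\e\varphi-z_i\partial_i\varphi)
+\partial_i\varphi\,(z_i+\nabla\chi_{n,i}-b_i)^\e\\
&+\e\,\chi_{n,i}^\e(x+\e z)\,\nabla_\e(\partial_i\varphi).
\end{align*}
By \eqref{taylor} and the definition of $r_n$, the modulus of the right side is
at most $(Cr_n^\e+C_n\e w^\e)\one_\Gamma$. By the Cauchy--Schwarz inequality,
the error is at most $C\rho+C_n\e W$.

\smallskip
\noindent\emph{Step \eqref{s2}.} Apply Lemma~\ref{lem:parts} with $F=b_i$ and
$\psi=\partial_i\varphi$, and use $(\widehat{b_i})^\e=0$.

\smallskip
\noindent\emph{Step \eqref{s3}.} Replace $\nabla_\e(\partial_i\varphi)$ by
$z_j\partial_i\partial_j\varphi$. By \eqref{contract} and the definition of
$a_{ij}$, this turns \eqref{s2} into \eqref{s3}. Since $|v|\le1$, \eqref{taylor}
bounds the error by $C\int_\Gamma r_n^\e w^\e\,d\nu^\e\le C\rho W$.

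\smallskip
\noindent\emph{Step \eqref{s4}.} Since $|v|\le1$, replacing $a_{ij}$ by
$D_{ij}+\widehat{\nabla\theta_{n,ij}}$ changes \eqref{s3} by at most $C\sigma$.
The terms $D_{ij}$ give \eqref{s4}. For each remaining term, apply
Lemma~\ref{lem:parts} with $\psi=\partial_i\partial_j\varphi$ and the bounded odd
form $F=\nabla\theta_{n,ij}$:
\[
\Big|\int v\,\psi\,(\widehat F)^\e\,d\mu^\e\Big|
\le C_n\e\int_\Gamma\big(|\nabla_\e v|+w^\e\big)\,d\nu^\e
\le C_n\e\,(W+W^2).
\]
The last inequality uses Cauchy--Schwarz and $w\ge1$.

\smallskip
Thus we may take $\delta_{\e,n}:=C(\rho+\rho W+\sigma)+C_n\e(W+W^2)$, and
\eqref{small} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}

Fix $\lambda>0$, and write $R_\e f_\e$ and $Rf$ for the solutions of
\eqref{micro} and \eqref{macro}. The operators $R_\e$ and $R$ are symmetric,
because $\cE_\e$ and $\cE$ are. For $g\in L^2(\mu^\e)$ and $u=R_\e g$ we have
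\begin{equation}\label{apriori}
\lambda\|u\|_\e\le\|g\|_\e,\qquad
\lambda\,\cE_\e(u,u)\le\|g\|_\e^2,\qquad
\lambda\|u\|_\infty\le\|g\|_\infty .
\end{equation}
The first two bounds follow by testing \eqref{micro} with $u$. The third is the
maximum principle. To prove it, suppose $|g|\le\lambda K$ and test with
$v=(u-K)^+\in H^1_\e$. Since $\nabla_\e u\,\nabla_\e v\ge0$, we get
$\lambda\|v\|_\e^2\le\la\lambda u-g,v\ra_\e=-\cE_\e(u,v)\le0$. Hence $u\le K$,
and likewise $-u\le K$.

\medskip
\noindent$\bullet$ {\bf Smooth data.}
Let $\varphi\in C_c^\infty(\bbR^d)$ and $\psi:=\lambda\varphi-\bbL\varphi$.
Integration by parts shows that $R\psi=\varphi$. We claim that
\begin{equation}\label{core}
\lim_{\e\da0}\|R_\e\psi-\varphi\|_\e=0 .
\end{equation}
The function $v:=R_\e\psi-\varphi_{\e,n}$ is bounded and belongs to $H^1_\e$. By
\eqref{micro}, Proposition~\ref{prop:key} and Young's inequality,
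\begin{align*}
\cE_\e(v,v)+\lambda\|v\|_\e^2
&=\lambda\la v,\varphi-\varphi_{\e,n}\ra_\e
-\big[\cE_\e(v,\varphi_{\e,n})+\la v,\bbL\varphi\ra_\e\big]\\
&\le\tfrac\lambda2\|v\|_\e^2+\tfrac\lambda2\|\varphi-\varphi_{\e,n}\|_\e^2
+\delta_{\e,n}\|v\|_\infty+\tfrac14\delta_{\e,n}^2+\cE_\e(v,v).
\end{align*}
For fixed $n$, the function $\varphi-\varphi_{\e,n}$ is bounded by $C_n\e$ and
supported in a fixed ball, so $\|\varphi-\varphi_{\e,n}\|_\e\to0$. Moreover
\eqref{apriori} gives
$\limsup_\e\|v\|_\infty\le K:=\|\psi\|_\infty/\lambda+\|\varphi\|_\infty$, and
$K$ does not depend on $n$. Therefore
\[
\tfrac\lambda2\limsup_{\e\da0}\|R_\e\psi-\varphi\|_\e^2
\le\limsup_{\e\da0}\big(K\delta_{\e,n}+\tfrac14\delta_{\e,n}^2\big).
\]
Letting $n\to\infty$ proves \eqref{core}.

\medskip
\noindent$\bullet$ {\bf Convergence of solutions.}
Let $f_\e\toup f$, $u_\e=R_\e f_\e$ and $u=Rf$. By \eqref{apriori},
$N:=\limsup\|u_\e\|_\e$ is finite. For $\varphi$ and $\psi$ as above,
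\eqref{core} gives
\[
\la u_\e,\psi\ra_\e=\la f_\e,R_\e\psi\ra_\e\longrightarrow
\la f,\varphi\ra=\la f,R\psi\ra=\la u,\psi\ra .
\]
Let $\eta\in C_c(\bbR^d)$. Since $\om\in\cA[1]$, we have
$\|\eta-\psi\|_\e\to\|\eta-\psi\|$, and so
\[
\limsup_{\e\da0}\big|\la u_\e,\eta\ra_\e-\la u,\eta\ra\big|
\le(N+\|u\|)\,\|\eta-\psi\| .
\]
The functions $\psi\in(\lambda-\bbL)C_c^\infty(\bbR^d)$ are dense in
$L^2(m\,dx)$. Indeed, if $g\in L^2$ is orthogonal to all of them, then
$(\lambda-\bbL)g=0$ as a tempered distribution. Its Fourier transform thus
satisfies $(\lambda+\xi\cdot D\xi)\,\mathcal Fg(\xi)=0$, whence $g=0$. We
conclude that $u_\e\toup u$.

Now let $f_\e\to f$. If $g_\e\toup g$, then $R_\e g_\e\toup Rg$ by what we have
just proved, and
\[
\la u_\e,g_\e\ra_\e=\la f_\e,R_\e g_\e\ra_\e\longrightarrow
\la f,Rg\ra=\la u,g\ra .
\]
Together with \eqref{apriori}, this gives $u_\e\to u$ and proves (i).

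\medskip
\noindent$\bullet$ {\bf Convergence of flows and energies.}
In both cases $\limsup\cE_\e(u_\e,u_\e)<\infty$ by \eqref{apriori}. For
$g_\e\in H^1_\e$ and $g\in H^1_*$, the two equations read
\[
\cE_\e(u_\e,g_\e)=\la f_\e-\lambda u_\e,g_\e\ra_\e,\qquad
\cE(u,g)=\la f-\lambda u,g\ra .
\]
By (i), the first expression converges to the second if $f_\e\toup f$ and
$g_\e=g\in C^1_c(\bbR^d)$, and also if $f_\e\to f$ and $g_\e\toup g$. This
proves (ii). Since $\om\in\cA[1]$, we have $\eta\toup\eta$ for every
$\eta\in C_c(\bbR^d)$, so $u_\e\to u$ implies $u_\e\toup u$. When $f_\e\to f$ we
may therefore choose $g_\e=u_\e$ and $g=u$, which gives (iii). \qed

\section{Proof of Theorem \ref{thm2}}

We use a standard fact on symmetric chains with a finite total jump rate at
each site (see \cite[Example~1.2.5 and Exercise~4.4.1]{FOT}):
$P^\e_t=e^{tL_\e}$, where $-L_\e\ge0$ is the self-adjoint operator associated
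with the restriction of $\cE_\e$ to the closure in $H^1_\e$ of the finitely
supported functions. Thus $(\lambda-L_\e)^{-1}$ solves \eqref{micro} with this
closure in place of $H^1_\e$. It satisfies \eqref{apriori}, the last bound
because $P^\e_t$ is sub-Markovian. Since $\varphi_{\e,n}$ is finitely supported,
Section~\ref{sec:proof} applies unchanged to $R_\e=(\lambda-L_\e)^{-1}$.

We pass to semigroups as in \cite[Theorem~VIII.20]{RS}. Consider the functions
$\kappa\in C_0([0,\infty))$ for which $f_\e\to f$ implies
$\kappa(-L_\e)f_\e\to\kappa(-\bbL)f$. They form an algebra, which is uniformly
closed by the spectral theorem and contains $s\mapsto(1+s)^{-1}$. By the
Stone--Weierstrass theorem it contains $s\mapsto e^{-ts}$. For
$f\in C_c(\bbR^d)$ the constant family $f_\e=f$ satisfies $f_\e\to f$. Hence
$h_\e:=P^\e_tf\to h:=P_tf$.

To prove \eqref{Lp} we may assume $f\ge0$. Let $B_r$ be the ball of radius $r$
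about the origin. Since $\om\in\cA[1]$, we have
$\mu^\e(B_r)=r^d\mu^{\e/r}(B_1)\le C(\om)r^d$ for $\e\le1\le r$. The function
$h$ is continuous and $0\le h(x)\le C(1+|x|)^{-d-1}$. Summing over dyadic
annuli, we get
\begin{equation}\label{tail}
\sup_{\e\le1}\int_{B_r^c}(h+h^2)\,d\mu^\e\le C'/r,\qquad r\ge1 .
\end{equation}
With the vague convergence of $\mu^\e$, this yields
$\int h^p\,d\mu^\e\to\int h^p\,m\,dx$ for $p=1,2$, and $h\toup h$. As
$h_\e\to h$, each of $\la h_\e,h_\e\ra_\e$, $\la h_\e,h\ra_\e$ and
$\la h,h\ra_\e$ tends to $\|h\|^2$. This proves \eqref{Lp} for $p=2$.

For $p=1$ write $|h_\e-h|=h_\e-h+2(h-h_\e)^+$. We have $(h-h_\e)^+\le h$, and
$\int h_\e\,d\mu^\e\le\int f\,d\mu^\e$ because $P^\e_t$ is symmetric and
sub-Markovian. By \eqref{tail},
\[
\int|h_\e-h|\,d\mu^\e\le\int(f-h)\,d\mu^\e
+2\mu^\e(B_r)^{1/2}\|h_\e-h\|_\e+2C'/r .
\]
As $\e\da0$, the first term tends to $\int(f-P_tf)\,m\,dx=0$ and the second
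tends to $0$. It remains to let $r\to\infty$. \qed

\end{document}
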